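\documentclass[12pt]{article}
\usepackage{amsmath,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teor]{Remark}
\newtheorem{example}{Example}
\newcommand{\GF}{{\rm GF}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}

\begin{document}
\title{A short proof of the classification of nonstandard finite field
elements of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be an irreducible quadratic polynomial over $\GF(q)$. A zero $\xi$ of
$f$ is {\em nonstandard\/} if the recurrence with characteristic polynomial
$f$ can run through all powers of $\xi$ from initial values $1,u_1$ with
$f(u_1)\neq0$. In 2008, Hollmann showed that every such element belongs to one
of two explicit families. His proof depends on the list of subgroups of
$\PGL(2,q)$, on a case analysis for small parameters, and on a theorem of
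Brison and Nogueira. We give a self-contained proof that needs none of these.
It consists of differentiating one polynomial identity and counting the values
of a norm.
\end{abstract}

\section{Introduction}\label{Sint}
Some multiplicative subgroups of finite fields can be listed, without
repetitions, by a linear recurring sequence that is not a geometric
progression. Brison and Nogueira \cite{bn1,bn2,bn3} studied these
{\em nonstandard\/} subgroups and asked which of them arise from recurrences of
order two. If the characteristic polynomial $f$ is irreducible over $\GF(q)$,
then the subgroup is generated by a zero $\xi$ of $f$, and $\xi$ itself is
called nonstandard.

In degree two there are two families of examples. For those of {\em type I\/},
$f$ has the form $x^2-\eta$. For those of {\em type II\/}, $q$ is an odd power
of some $q_0\geq3$, and $\langle\xi\rangle$ is the product of $\GF(q_0^2)^*$
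and a subgroup of $\GF(q)^*$. Brison and Nogueira excluded further examples for
$q=p^r$ with $p$ prime and $r\leq4$, and Hollmann \cite[Corollary~7.7]{h08}
did so for every $q$.

Hollmann's proof is organised around the {\em $q$-order\/} of $\xi$, the least
$d>0$ with $\xi^d\in\GF(q)$. It attaches to $\xi$ a subgroup of $\PGL(2,q)$ and
locates that group in Dickson's list, treating $d=3,4,5$ by hand. It then
descends to a subfield $\GF(q_0)$ and applies \cite[Theorem~2.4]{bn3}, which
says that a nonstandard element of degree two and $q_0$-order $q_0+1$ is
primitive in $\GF(q_0^2)$. The later account \cite{h22} takes the same route.
A recent preprint of Feng, Hollmann, Li and Xiang \cite{fhlx} treats all
degrees, using Aschbacher's theorem and the classification of finite simple
groups. We know of no other proofs.

Here we prove the classification in degree two from the basic properties of
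finite fields. A nonstandard listing of $\langle\xi\rangle$ has the form
$u_k=a\xi^k+b\xi^{qk}$ with $a+b=1$ and $ab\neq0$. We show that then
\[ (a+bX)^{d-1}=a^q+b^qX^{d-1} \]
as polynomials in $X$. This identity shows at once that $q_0=d-1$ is a power of
the characteristic and, if $d>2$, that $a$ and $b$ lie in $\GF(q_0^2)$. The
norms of the quotients $u_k/\xi^k$ then fill more than half of $\GF(q_0)^*$, so
$\langle\xi\rangle$ contains all of that group, and the classification follows.

The description by linear maps, the $q$-order and the two types are taken from
\cite{h08}. Forcing a Frobenius map by turning a condition on values into a
polynomial identity is an idea that goes back at least to Carlitz \cite{car}.
The extra symmetry of the form $x^d-y^d$ when $d-1$ is a power of the
characteristic is familiar from Fermat curves and hypersurfaces; see
\cite{leo,kon}. Our count of norms takes the place of
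\cite[Theorem~2.4]{bn3}. We know that theorem only through \cite{h08,h22}, and
do not claim that the count differs from its original proof. No result from any
of these papers is used in our proof.

Section~\ref{Spre} contains the definitions and the two families of examples.
The identity is derived in Section~\ref{Sid}, and the classification in
Section~\ref{Sclass}.

\section{Preliminaries}\label{Spre}
Let $q$ be a power of a prime $p$. All finite fields of characteristic $p$ are
taken inside one algebraic closure. For $x\in\GF(q^2)$ we write $\bar x=x^q$.

{\bf Throughout, $\xi$ is an element of $\GF(q^2)\setminus\GF(q)$, of order $n$
and $q$-order $d$, with minimal polynomial $f(x)=x^2-\sigma_1x-\sigma_0$ over
$\GF(q)$.} We put
\[ U=\langle\xi\rangle,\qquad E=U\cap\GF(q)^*,\qquad e=|E|,\qquad
   Z=\{\bar x/x\mid x\in U\}. \]
Then $U/E$ has order $d\geq2$, so $n=de$ and $x^d\in E$ for all $x\in U$. The
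homomorphism $x\mapsto\bar x/x=x^{q-1}$ on $U$ has kernel $E$, so $Z$ is the
group of $d$th roots of unity and has $d$ elements. Since $z^{q+1}=1$ for all
$z\in Z$, we have $d\mid q+1$. In particular, $p$ does not divide $d$.

An {\em $f$-sequence\/} is a solution of
$u_{k+2}=\sigma_1u_{k+1}+\sigma_0u_k$. The element $\xi$ is {\em nonstandard
(of degree two over $\GF(q)$)\/} if some $f$-sequence with $u_0=1$ and
$f(u_1)\neq0$ has period $n$ and satisfies $\{u_0,\ldots,u_{n-1}\}=U$.

\begin{lem}\label{Llin}
Every $\GF(q)$-linear map $L$ on $\GF(q^2)$ with $L(1)=1$ can be written as
\begin{equation}\label{EL}
L(x)=ax+b\bar x,\qquad a,b\in\GF(q^2),\quad a+b=1.
\end{equation}
The element $\xi$ is nonstandard if and only if $L(U)=U$ for some such map with
$L(\xi)\notin\{\xi,\bar\xi\}$, that is, with $ab\neq0$.
\end{lem}
\begin{proof}
The map $L$ is determined by $L(\xi)$, which can be any element of $\GF(q^2)$.
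As $\xi\neq\bar\xi$, the equations $a+b=1$ and $a\xi+b\bar\xi=L(\xi)$ have a
unique solution. This gives (\ref{EL}), with $b=0$ exactly when $L(\xi)=\xi$
and $a=0$ exactly when $L(\xi)=\bar\xi$. By linearity, $u_k=L(\xi^k)$ is the
$f$-sequence with initial values $1,L(\xi)$. It has period $n$, and its terms
form the set $L(U)$.
\end{proof}

In particular, $\xi$ is nonstandard as soon as more than two maps (\ref{EL})
satisfy $L(U)=U$. This happens in the following two cases.

\begin{example}\label{EI}
We say that $\xi$ is of {\em type I\/} if $d=2$ and $n>4$. Here
$f(x)=x^2-\xi^2$ and $n=2e$. Both $q$ and $(q-1)/e$ are odd, because
$d\mid q+1$ and $n$ does not divide $q-1$. For each $\varepsilon\in E$, the map
with $L(1)=1$ and $L(\xi)=\varepsilon\xi$ permutes $U=E\cup E\xi$. There are
$e>2$ such maps, so $\xi$ is nonstandard.
\end{example}

\begin{example}\label{EII}
We say that $\xi$ is of {\em type II\/} if $q=q_0^t$ with $t$ odd and
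$q_0\geq3$, and
\[ U=E\cdot\GF(q_0^2)^*. \]
If $\phi$ is a primitive element of $\GF(q_0^2)$, the last condition reads
$\langle\phi\rangle\subseteq\langle\xi\rangle\subseteq
\GF(q)^*\langle\phi\rangle$. In the language of \cite{h08}, it says that $\xi$
arises from $\phi$ by {\em lifting and extension\/}. Since $t$ is odd,
$\GF(q_0^2)\cap\GF(q)=\GF(q_0)$. Hence $d=q_0+1$, and the orders that occur are
$n=k(q_0^2-1)$ with $k\mid(q-1)/(q_0-1)$.

For each $\psi\in\GF(q_0^2)\setminus\GF(q_0)$, the pair $1,\psi$ is a basis
both of $\GF(q_0^2)$ over $\GF(q_0)$ and of $\GF(q^2)$ over $\GF(q)$. So the
$\GF(q)$-linear map with $L(1)=1$ and $L(\phi)=\psi$ permutes $\GF(q_0^2)^*$,
and therefore permutes $U$. There are $q_0^2-q_0>2$ such maps, so $\xi$ is
nonstandard.
\end{example}

\section{A polynomial identity for a nonstandard element}\label{Sid}
The next lemma is the main step of the proof.

\begin{lem}\label{Lid}
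Let $L$ be as in {\rm(\ref{EL})}, with $L(U)=U$ and $ab\neq0$. Then
\begin{equation}\label{Eid}
(a+bX)^{d-1}=\bar a+\bar bX^{d-1}
\end{equation}
in $\GF(q^2)[X]$, and $d-1$ is a power of $p$ (possibly $p^0=1$).
\end{lem}
\begin{proof}
Put $A=a+bX$ and $B=\bar b+\bar aX$, so that $A(1)=B(1)=1$. For $x\in U$ and
$z=\bar x/x$ we have
\[ L(x)=xA(z),\qquad \overline{L(x)}=xB(z). \]
As $L(x)\in U$, its $d$th power lies in $\GF(q)$, and so $A(z)^d=B(z)^d$. Thus
$B^d-A^d$, which has degree at most $d$, vanishes at the $d$ points of $Z$.
Hence there is a constant $c$ with
\begin{equation}\label{E1}
B^d-A^d=c(X^d-1).
\end{equation}
Differentiating and dividing by $d$, we obtain
\begin{equation}\label{E2}
\bar aB^{d-1}-bA^{d-1}=cX^{d-1}.
\end{equation}
Setting $X=1$ gives $c=\bar a-b$. This is nonzero, since otherwise
$L(x)=ax+\overline{ax}$ would take all its values in $\GF(q)$, whereas
$\xi\in L(U)$.

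Now multiply (\ref{E2}) by $B$ and subtract $\bar a$ times (\ref{E1}). The
result is
\[ (\bar aA-bB)\,A^{d-1}=c\,(\bar a+\bar bX^{d-1}). \]
In $\bar aA-bB$ the terms in $X$ cancel, so this factor equals its value $c$ at
$X=1$. Dividing by $c$ proves (\ref{Eid}).

Finally, write $d-1=q_0s$, where $q_0$ is a power of $p$ and $s$ is prime
to~$p$. The left side of (\ref{Eid}) is $(a^{q_0}+b^{q_0}X^{q_0})^s$, in which
$X^{q_0}$ has the nonzero coefficient $sa^{q_0(s-1)}b^{q_0}$. Comparison with
the right side shows that $q_0=d-1$.
\end{proof}

\section{The classification}\label{Sclass}
We can now prove Hollmann's theorem.

\begin{teor}\label{Tmain}
An element $\xi$ of degree two over $\GF(q)$ is nonstandard if and only if it
is of type I, with $q$-order $2$, or of type II, with $q$-order $q_0+1\geq4$,
where $q=q_0^t$ and $t$ is odd.
\end{teor}
\begin{proof}
Both types are nonstandard by Examples~\ref{EI} and~\ref{EII}. Conversely, let
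$\xi$ be nonstandard. By Lemma~\ref{Llin}, some map (\ref{EL}) with $ab\neq0$
satisfies $L(U)=U$.

If $d=2$, then $U\setminus E$ has $e$ elements. Among them are $\xi$, $\bar\xi$
and $L(\xi)$; the last is not in $\GF(q)$, because otherwise
$L(U)\subseteq\GF(q)$. These three elements are distinct, so $n=2e>4$ and $\xi$
is of type I.

Let $d>2$. By Lemma~\ref{Lid}, $q_0=d-1>1$ is a power of $p$, and (\ref{Eid})
gives $a^{q_0}=a^q$ and $b^{q_0}=b^q$. Hence
$a^{q_0^2}=a^{qq_0}=a^{q^2}=a$, so $a\in\GF(q_0^2)$, and likewise
$b\in\GF(q_0^2)$. Also $Z\subseteq\GF(q_0^2)$, as $|Z|=q_0+1$.

For $z=\bar x/x\in Z$, the element $a+bz=L(x)/x$ therefore lies in both $U$ and
$\GF(q_0^2)^*$. Consider
\[ N(z)=(a+bz)^{q_0+1}=(a+bz)(\bar a+\bar bz^{-1}). \]
It is the $d$th power of an element of $U$, and it is a norm from $\GF(q_0^2)$
to $\GF(q_0)$. So it belongs to the group $H=E\cap\GF(q_0)^*$. For fixed $h$,
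the equation $N(z)=h$ becomes, on multiplication by $z$, a quadratic equation
with leading coefficient $\bar ab\neq0$. Thus $N$ takes each value at most
twice on $Z$, and
\[ (q_0+1)/2\leq|H|\leq q_0-1. \]
It follows that $q_0\geq3$ and that $H$ has index less than two in
$\GF(q_0)^*$. We conclude that $\GF(q_0)^*\subseteq E$.

In particular, $\GF(q_0)$ is a subfield of $\GF(q)$, say $q=q_0^t$. Modulo
$d>2$ we have $-1\equiv q\equiv(-1)^t$, so $t$ is odd. Next, $q_0-1$ divides
$e$, so $q_0^2-1$ divides $n=de$, and $\GF(q_0^2)^*\subseteq U$. As $t$ is odd,
this subgroup meets $E$ in $\GF(q_0)^*$. Hence $E\cdot\GF(q_0^2)^*$ has order
$e(q_0+1)=n$ and equals $U$. So $\xi$ is of type II.
\end{proof}

\begin{rem}
The proof also shows that Examples~\ref{EI} and~\ref{EII} list {\em all\/} maps
(\ref{EL}) with $L(U)=U$. For type I, we saw that $L(\xi)\in E\xi$. For
type II, we saw that $a,b\in\GF(q_0^2)$, so that $L$ permutes $\GF(q_0^2)$.
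(Both statements are clear if $ab=0$.) Hence the number of nonstandard listings
of $U$ with $u_0=1$ is $e-2$ for type I and $q_0^2-q_0-2$ for type II. Any
$\GF(q)$-linear map that permutes $U$ is a map (\ref{EL}) that permutes $U$,
multiplied by an element of $U$. So for type II these maps form the group
$E\cdot\GL(2,q_0)$, in agreement with \cite{h22}.
\end{rem}

\end{document}
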